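\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cofree}{\mathsf{C}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\SSym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\YSym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\CSym}{\mathfrak{C}\mathit{Sym}}
\newcommand{\WSym}{\widetilde{\mathfrak{S}}\mathit{Sym}}
\newcommand{\TSym}{\widetilde{\mathcal{Y}}\mathit{Sym}}
\newcommand{\la}{\mathsf{a}}
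\newcommand{\lb}{\mathsf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\id}{\mathrm{id}}

\title{Cohomology and Hopf structures for compositions of coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cohomology algebra of the composition $\cD\circ\cC$ of any two
connected graded coalgebras over any field. The theorem of Forcey, Lauve, and
Sottile that cofree factors give a cofree composition is the case in which $H^2$
vanishes. When $\cC\neq\K$ is a graded Hopf algebra, we prove that $\cD\circ\cC$
admits a Hopf algebra structure, with a two-sided unit, if and only if $\cD$ is
cofree. The product is explicit, and it recovers the one-sided products known
earlier. We end with examples, among them the vertices and faces of the
multiplihedra and three families of painted trees whose Hopf structure had been
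conjectured.
\end{abstract}

\noindent\textbf{Keywords:} cofree coalgebra, cobar complex, Hopf algebra, shuffle
bialgebra, multiplihedron

%-------------------------------------------------------------------
\section{Introduction}

A vertex of a multiplihedron is a painted tree, that is, a forest of binary trees
standing on the leaves of another binary tree. \citet{FLS11,FLS13} turned this
description into a composition $\cD\circ\cC$ of graded coalgebras. Their main
theorem is that $\cD\circ\cC$ is cofree when $\cC$ and $\cD$ are. They also gave
a product with a one-sided unit when one factor is a graded Hopf operad and the
other maps to it. This covers eight of the nine compositions formed from the Hopf
algebras of permutations \citep{MR95}, binary trees \citep{LR98}, and divided
powers. \citet{BFRS19} passed from vertices to faces and obtained twelve
coalgebras of painted trees. They list one-sided Hopf structures on nine of these
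and conjecture Hopf structures on the other three.

Cofreeness is the vanishing of the second cohomology of a coalgebra. In
Section~\ref{sec:cohomology} we drop the assumption that the factors are cofree
and find all of the cohomology,
\[
  H^p(\cD\circ\cC)\ \cong\ H^p(\cC)\ \oplus\
  \bigoplus_{n\geq1}H^p(\cD)_n\otimes\cC^{\otimes(n-1)}\qquad(p\geq1),
\]
together with its product. The case $p=2$ contains the cofreeness theorem and its
converse, and the case $p=1$ gives the primitive elements of every composition.

In Section~\ref{sec:hopf} we decide when a composition has a product with a
two-sided unit. If $\cC\neq\K$ is a connected graded Hopf algebra, then
$\cD\circ\cC$ admits a Hopf structure exactly when $\cD$ is cofree. We need no
operad, no map between the factors, and no cofreeness of $\cC$. When $\cD$ is not
cofree, even a nonassociative unital product is impossible. Every cofree coalgebra
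has a product that shuffles words in its primitive elements, so when both factors
are cofree the gain lies in the form of our product. It is functorial, it is
positive in the bases of trees, and it recovers the one-sided products of
\citet{FLS13}.

The construction uses the shuffle bialgebras of \citet{Ron11}, who related them
to cofree coalgebras by means of a theorem of \citet{LR06}. The idea of
multiplying two structures along a common shuffle comes from the Hadamard products
in \citet{Ron11} and \citet{AM14}. The latter paper applies it to freeness of Hopf
monoids. In another direction, \citet{YZ26} show that cofreeness passes to
quotients of cofree Hopf algebras. Our necessity theorem does not assume that
$\cD\circ\cC$ is cofree or that $\cD$ is a quotient Hopf algebra.

In Section~\ref{sec:examples} we make all nine compositions of trees and all
twelve coalgebras of faces into Hopf algebras, and we exhibit a one-sided Hopf
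algebra that has no two-sided product.

%-------------------------------------------------------------------
\section{Preliminaries}

Throughout, $\K$ is any field, and graded pieces may have infinite dimension. The
coalgebras $\cC$ and $\cD$ are graded and connected. Thus $\cC_0=\K1$, and the
kernel of the counit $\varepsilon$ is $\bar\cC:=\bigoplus_{n>0}\cC_n$. We write
$\Delta c=\sum c'\otimes c''$, and $\bar\Delta c:=\Delta c-1\otimes c-c\otimes1$
for $c\in\bar\cC$. Let $\Delta_t$ be the component of $\Delta$ whose left factor
has degree $t$, and let $\Delta^{(r)}\colon\cC\to\cC^{\otimes(r+1)}$ be the
iterated coproduct. A connected graded bialgebra always has an antipode
\citep{Tak71}.

\subsection{Cohomology and cofree coalgebras}

The \emph{cobar complex} $\Omega\cC$ has $\Omega^p\cC=\bar\cC^{\otimes p}$ and
\[
  \partial[c_1|\dotsb|c_p]\ =\ \sum_{i=1}^p(-1)^i\,[c_1|\dotsb|\bar\Delta c_i|\dotsb|c_p]\,.
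\]
Concatenation makes its cohomology $H(\cC)=\mathrm{Cotor}_\cC(\K,\K)$ an algebra.
The part of $H^p(\cC)$ in degree $n$, for the grading inherited from $\cC$, is
$H^p(\cC)_n$. Note that $H^1(\cC)$ is the space $P_\cC$ of primitive elements.
When each $\cC_n$ has finite dimension, $H^p(\cC)$ is dual to
$\mathrm{Tor}_p(\K,\K)$ over the graded dual algebra. In particular, $H^2(\cC)$
counts the minimal relations of that algebra.

For $M,N\in\{\K,\cC\}$, the two-sided cobar complex is
$\Omega(M,\cC,N)=\bigoplus_s M\otimes\bar\cC^{\otimes s}\otimes N$. Its
differential has two more terms. They come from the coactions on $M$ and $N$,
projected to $M\otimes\bar\cC$ and $\bar\cC\otimes N$, and have signs $+1$ and
$(-1)^{s+1}$. We use the standard fact \citep{EM66} that the inclusions at $s=0$
\begin{equation}\label{eq:acyclic}
  \K\to\Omega(\K,\cC,\cC)\,,\qquad \K\to\Omega(\cC,\cC,\K)\,,\qquad
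  \cC\xrightarrow{\ \Delta\ }\Omega(\cC,\cC,\cC)
\end{equation}
are quasi-isomorphisms. A contracting homotopy applies $\varepsilon$ to an outer
factor $\cC$ and moves the adjacent entry into its place.

Let $\Cofree(V)=\bigoplus_r V^{\otimes r}$ be the tensor coalgebra, with
deconcatenation as coproduct. A coalgebra isomorphic to some $\Cofree(V)$ is
\emph{cofree}. The following criteria are standard, and we prove them in the form
we need.

\begin{lemma}\label{lem:cofree}
Each of the following is equivalent to the cofreeness of $\cD$.
\begin{enumerate}
\item[(a)] $H^2(\cD)=0$.
\item[(b)] For every primitive $v\in\cD_k$ with $k\geq1$ and every $d\in\cD_m$,
  there is $w\in\cD_{k+m}$ with $\Delta_jw=0$ for $0<j<k$ and
  $\Delta_kw=v\otimes d$.
\end{enumerate}
When they hold, $\cD\cong\Cofree(P_\cD)$ as graded coalgebras and $H^p(\cD)=0$ for
all $p\geq2$.
\end{lemma}

\begin{proof}
The cobar complex of $\Cofree(V)$ splits according to the number $r$ of letters.
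For $r\geq2$ the summand is $V^{\otimes r}$ tensored with the augmented cochain
complex of a simplex, whose vertices are the $r-1$ places to cut. This is acyclic,
so a cofree coalgebra has $H^p=0$ for $p\geq2$.

Put $P=P_\cD$, choose a graded projection $\varpi\colon\cD\to P$, and consider the
graded coalgebra map
\[
  \Theta\ :=\ \varepsilon+\sum_{r\geq1}\varpi^{\otimes r}\Delta^{(r-1)}
  \ \colon\ \cD\longrightarrow\Cofree(P)\,.
\]
It is the identity on $P$. It is injective, because a nonzero homogeneous element
of least degree in its kernel would be primitive. We show that (a) and (b) each
make it surjective. Suppose that it is surjective in degrees below $n$, where
$n\geq1$.

Assume (a), and let $x\in\Cofree(P)$ have degree $n$. Then
$\bar\Delta x=(\Theta\otimes\Theta)u$ for a $2$-cocycle $u$ of $\cD$. Write
$u=\bar\Delta w$. Then $x-\Theta w$ is primitive, so $x$ lies in the image.

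Assume (b). On $\bar\cD$ we have $\Theta=(\id\otimes\Theta)\theta$, where
$\theta=(\varpi\otimes\id)\Delta$. It is therefore enough to show that $\theta$
maps $\cD_n$ onto $\bigoplus_{k\geq1}P_k\otimes\cD_{n-k}$. For $w$ as in (b), the
difference $\theta w-v\otimes d$ lies in $\bigoplus_{j>k}P_j\otimes\cD_{n-j}$.
Descending induction on $k$ finishes the argument.

Finally, (b) holds in $\Cofree(P)$, with $w$ the concatenation of $v$ and $d$.
\end{proof}

\subsection{Shuffle bialgebras on trees}

An \emph{$(m,n)$-shuffle} is a word with $m$ letters $\la$ and $n$ letters $\lb$.
Let $\omega$ be a word in the letters $1,2,3$, and let $I,J$ be disjoint sets of
these letters. The shuffle $\omega_{I,J}$ is obtained by writing $\la$ for the
letters in $I$, writing $\lb$ for those in $J$, and erasing the others.

The next notion is due to \citet{Ron11}; we state it with a unit. A \emph{shuffle
bialgebra} is a connected graded coalgebra $\cD$ with a linear map
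$\bullet_\sigma\colon\cD_m\otimes\cD_n\to\cD_{m+n}$ for each $(m,n)$-shuffle
$\sigma$, subject to three axioms.
\begin{enumerate}
\item[(S1)] $1\bullet_{\lb^n}x=x=x\bullet_{\la^n}1$ for $x\in\cD_n$.
\item[(S2)] $(x\bullet_{\omega_{1,2}}y)\bullet_{\omega_{12,3}}z
   =x\bullet_{\omega_{1,23}}(y\bullet_{\omega_{2,3}}z)$ for each word $\omega$
   with $|x|$, $|y|$, $|z|$ letters $1$, $2$, $3$, respectively.
\item[(S3)] If $\sigma=\sigma'\sigma''$ and $\sigma'$ is an $(i,j)$-shuffle, then
  \[
   \Delta_{i+j}(x\bullet_\sigma y)\ =\ \sum_{|x'|=i,\ |y'|=j}
   (x'\bullet_{\sigma'}y')\otimes(x''\bullet_{\sigma''}y'')\,.
  \]
\end{enumerate}
The sum of the operations $\bullet_\sigma$ makes $\cD$ a Hopf algebra.

\begin{example}\label{ex:trees}
A \emph{packed word} is a word whose set of letters is $\{1,\dotsc,r\}$ for some
$r\geq0$. Let $\WSym$ be the span of the packed words. Its coproduct cuts a word in
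two and packs each half. Form $u\bullet_\sigma v$ by writing $u$ in the
$\la$-positions of $\sigma$, and $v$, with its letters raised by $\max u$, in the
$\lb$-positions. The three axioms are immediate. The permutations span the
sub-shuffle bialgebra $\SSym$.

A packed word of length $n$ is also a weakly ordered tree with $n+1$ leaves. Its
letters give the levels of the nodes under the $n$ gaps between leaves, with the
root largest. In this language $\Delta$ splits a tree from a leaf to the root. For
$\sigma=\la^{k_0}\lb\la^{k_1}\dotsb\lb\la^{k_n}$, the operation
$u\bullet_\sigma v$ splits $u$ into pieces of degrees $k_0,\dotsc,k_n$ and grafts
them on the leaves of $v$. Forgetting the levels commutes with splitting and
grafting, and so does forgetting everything but the degree. We obtain quotient
shuffle bialgebras
\[
  \WSym\to\TSym\to\CSym\qquad\text{and}\qquad\SSym\to\YSym\to\CSym\,,
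\]
where $\TSym$ is spanned by plane trees, $\YSym$ by binary trees, and $\CSym$ has
one basis element in each degree. The Hopf algebras in the second row are those of
Malvenuto and Reutenauer, of Loday and Ronco, and of divided powers. For those on
packed words and plane trees, see \citet{Cha00} and \citet{Ron11}.
\end{example}

The next result is essentially due to \citet{Ron11} and \citet{LR06}.

\begin{proposition}\label{prop:shuffle}
A connected graded coalgebra admits the structure of a shuffle bialgebra if and
only if it is cofree.
\end{proposition}

\begin{proof}
In a shuffle bialgebra, $w=v\bullet_{\la^k\lb^m}d$ satisfies
Lemma~\ref{lem:cofree}(b), by (S1) and (S3).

Conversely, let $\cD=\Cofree(V)$ with $V$ graded. Take words $x,y$ in homogeneous
elements of $V$, and an $(|x|,|y|)$-shuffle $\sigma$. Deal the $\la$-positions of
$\sigma$, in order, to the letters of $x$, giving $|v|$ positions to a letter $v$.
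Deal the $\lb$-positions to the letters of $y$ in the same way. If every letter
receives an interval of $\sigma$, let $x\bullet_\sigma y$ be the word that lists
the letters in the order of their intervals. Otherwise let it be zero.

Axiom (S1) is clear. Both sides of (S2) vanish unless every letter receives an
interval of $\omega$, and then both list the letters in that order. Both sides of
(S3) vanish unless every letter receives an interval of $\sigma$ and the cut falls
between intervals, and then both are the deconcatenation at that place.
\end{proof}

%-------------------------------------------------------------------
\section{The Cohomology of a Composition of Coalgebras}\label{sec:cohomology}

\subsection{Compositions and their cohomology}

Following \citet{FLS11}, the composition $\cE=\cD\circ\cC$ is
\[
  \cE\ =\ \bigoplus_{n\geq0}\cE_{(n)}\,,\qquad
  \cE_{(n)}\ :=\ \cD_n\otimes\cC^{\otimes(n+1)}\,.
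\]
We write its tensors as $(d;c_0,\dotsc,c_n)$ or $(d;\bc)$. Such a tensor has
\emph{base degree} $n$ and degree $n+\sum|c_i|$. We say that $c_i$ occupies
\emph{slot} $i$, and that the slots $1,\dotsc,n-1$ are \emph{inner}. The coproduct
\begin{equation}\label{eq:coproduct}
  \Delta(d;c_0,\dotsc,c_n)\ =\ \sum_{t=0}^n\ \sum_{|d'|=t}\ \sum_{(c_t)}
  (d';c_0,\dotsc,c_{t-1},c_t')\otimes(d'';c_t'',c_{t+1},\dotsc,c_n)
\end{equation}
cuts at each slot in turn. It makes $\cE$ a connected graded coalgebra,
functorially in both factors. As $\cD\circ\K=\cD$ and $\K\circ\cC=\cC$, we have
coalgebra inclusions
\[
  \iota_\cD(d)=(d;1,\dotsc,1)\qquad\text{and}\qquad\iota_\cC(c)=(1;c)\,,
\]
with retractions $\pi_\cD$ and $\pi_\cC$ induced by the counits.

\begin{theorem}\label{thm:cohomology}
For all connected graded coalgebras $\cC,\cD$ and all $p\geq1$, there is a
natural isomorphism of graded vector spaces
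\[
  H^p(\cD\circ\cC)\ \cong\ H^p(\cC)\ \oplus\
  \bigoplus_{n\geq1}H^p(\cD)_n\otimes\cC^{\otimes(n-1)}\,.
\]
Under it, $H(\cC)$ is a subalgebra, the product of a class in the first summand
with a class in the second is zero in either order, and in the second summand
\[
  (\xi\otimes\ba)\,(\eta\otimes\bb)\ =\ \xi\eta\otimes(\ba\otimes1\otimes\bb)\,.
\]
\end{theorem}

\begin{proof}
The coproduct preserves total base degree, so $\Omega\cE=\bigoplus_{n\geq0}K_n$ as
a complex, with $K_0=\Omega\cC$. Fix $n\geq1$. Then $K_n$ is spanned by tensors
\begin{equation}\label{eq:tensor}
  [\,\omega_0\,|\,e_1\,|\,\omega_1\,|\,e_2\,|\dotsb|\,e_q\,|\,\omega_q\,]\,,
  \qquad\omega_i\in\Omega^{s_i}\cC\,,\quad e_i\in\cE_{(n_i)}\,,
\end{equation}
where each $n_i\geq1$ and $n_1+\dotsb+n_q=n$. Put $s=s_0+\dotsb+s_q$. Write
$\partial=\partial'+\partial''$, where $\partial'$ collects the terms that cut some
$e_i$ at an inner slot. The remaining terms cut an entry of some $\omega_i$, or
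cut some $e_i$ at its first or last slot. Thus $\partial'$ raises $q$ by one and
fixes $s$, while $\partial''$ raises $s$ by one and fixes $(n_1,\dotsc,n_q)$. This
makes $K_n$ a double complex with $1\leq q\leq n$ and $s\geq0$.

We compute the cohomology of $\partial''$ for a fixed $(n_1,\dotsc,n_q)$. Group
each $\omega_i$ with the last slot of $e_i$ and the first slot of $e_{i+1}$,
whichever of these exist. Every $e_i$ has distinct first and last slots, so the
groups are disjoint. With the usual signs, and each $e_i$ counted in cohomological
degree one, the $\partial''$-complex becomes
\[
  \Bigl(\bigotimes_{i=1}^q\cD_{n_i}\otimes\cC^{\otimes(n_i-1)}\Bigr)\otimes
  \Omega(\K,\cC,\cC)\otimes\Omega(\cC,\cC,\cC)^{\otimes(q-1)}\otimes
  \Omega(\cC,\cC,\K)\,,
\]
with zero differential on the first factor. By \eqref{eq:acyclic} and the
K\"unneth formula, its cohomology is concentrated at $s=0$. Summing over
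$(n_1,\dotsc,n_q)$, the $\partial''$-cocycles with $s=0$ are the image of the
injection $\Phi\colon(\Omega\cD)_n\otimes\cC^{\otimes(n-1)}\to K_n$ given by
\begin{multline*}
  \Phi\bigl([d_1|\dotsb|d_q]\otimes c_1\otimes\dotsb\otimes c_{n-1}\bigr)\\
  =\ \sum\bigl[(d_1;1,c_1,\dotsc,c_{t_1}')\,\big|\,
  (d_2;c_{t_1}'',\dotsc,c_{t_2}')\,\big|\dotsb\big|\,
  (d_q;c_{t_{q-1}}'',\dotsc,c_{n-1},1)\bigr]\,,
\end{multline*}
where $t_i=|d_1|+\dotsb+|d_i|$. By \eqref{eq:coproduct},
$\partial'\Phi=\Phi(\partial\otimes\id)$. A first-quadrant double complex whose
columns have cohomology only in the bottom row is quasi-isomorphic to the complex
of vertical cocycles in that row. Hence $\Phi$ is a quasi-isomorphism, which gives
the additive statement.

Since $\Delta1=1\otimes1$, we have
$\Phi(x\otimes\ba)\,\Phi(y\otimes\bb)=\Phi(xy\otimes\ba\otimes1\otimes\bb)$. This
gives the product in the second summand.

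For the mixed products, define
$\Psi\colon K_n\to(\Omega\cD)_n\otimes\cC^{\otimes(n-1)}$ as follows. It kills the
tensors \eqref{eq:tensor} with $s>0$. When $s=0$, it applies $\varepsilon$ to the
first slot of $e_1$ and to the last slot of every $e_i$, and keeps the other $n-1$
slots in order. The tensors with $s>0$ span a subcomplex containing the image of
$\partial''$, and $\sum\varepsilon(c')c''=c$. Hence $\Psi$ is a chain map and
$\Psi\Phi=\id$, so $\Psi$ is an isomorphism on cohomology. A mixed product is
represented by a cocycle with $s>0$, which $\Psi$ kills.
\end{proof}

Let $\operatorname{cd}\cC:=\sup\{p\mid H^p(\cC)\neq0\}$. Theorem~\ref{thm:cohomology}
and Lemma~\ref{lem:cofree} give the following at once.

\begin{corollary}\label{cor:cofree}
Let $\cC$ and $\cD$ be connected graded coalgebras.
\begin{enumerate}
\item[(a)] The primitive elements of $\cD\circ\cC$ are spanned by the $(1;v)$ with
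  $v\in P_\cC$ and the $(v;1,c_1,\dotsc,c_{n-1},1)$ with $v\in P_\cD$ of degree
  $n$ and $c_i\in\cC$.
\item[(b)] $\operatorname{cd}(\cD\circ\cC)=\max(\operatorname{cd}\cC,\operatorname{cd}\cD)$.
\item[(c)] $\cD\circ\cC$ is cofree if and only if both $\cC$ and $\cD$ are cofree.
\end{enumerate}
\end{corollary}

The main theorem of \citet[Theorem~3.3]{FLS11} consists of the ``if'' part of (c)
together with (a) for cofree factors.

\subsection{Enumeration}

Suppose that all graded pieces have finite dimension. Set
$C(t)=\sum\dim\cC_n\,t^n$ and $h_\cC(s,t)=\sum\dim H^p(\cC)_n\,s^pt^n$. Taking
dimensions in Theorem~\ref{thm:cohomology} gives
\begin{equation}\label{eq:poincare}
  h_{\cD\circ\cC}(s,t)\ =\ h_\cC(s,t)\ +\ \frac{h_\cD\bigl(s,\,tC(t)\bigr)-1}{C(t)}\,.
\end{equation}
The coefficients of $s$ and $s^2$ count the minimal generators and relations of
the algebra dual to $\cD\circ\cC$.

\begin{example}
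Let $\cC$ and $\cD$ each be spanned by $1$ and a primitive element of degree one,
so that $h_\cC=h_\cD=1/(1-st)$. By \eqref{eq:poincare}, the dual of $\cD\circ\cC$
has two generators, two quadratic relations, and one cubic relation. Indeed, it is
$\K\langle x,z\rangle/(x^2,z^2,xzx)$.
\end{example}

%-------------------------------------------------------------------
\section{Composition of Coalgebras and Two-Sided Hopf Algebras}\label{sec:hopf}

We construct a product on $\cD\circ\cC$ when $\cD$ is cofree, show that this
hypothesis is necessary, and compare the product with those that come from
operads.

A \emph{unital multiplication} on a connected graded coalgebra $\cE$ is a
coalgebra map $\cE\otimes\cE\to\cE$ for which $1$ is a two-sided unit. It need not
be associative or graded. The product of any bialgebra structure on $\cE$ is an
example, since $1$ is the only grouplike element. Asking for a unit on only one
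side would impose no condition, as the product $e\cdot e'=\varepsilon(e')\,e$
shows.

\subsection{The product}

Let $\cC$ be a connected graded Hopf algebra, and multiply in
$\cC^{\otimes(N+1)}$ slot by slot. A weakly increasing surjection
$u\colon\{0,\dotsc,N\}\to\{0,\dotsc,m\}$, with fibers of sizes $r_0,\dotsc,r_m$,
gives a map
\[
  u^*\ :=\ \Delta^{(r_0-1)}\otimes\dotsb\otimes\Delta^{(r_m-1)}\ \colon\
  \cC^{\otimes(m+1)}\longrightarrow\cC^{\otimes(N+1)}\,.
\]
Each $u^*$ is multiplicative and unital, and coassociativity gives
$(uv)^*=v^*u^*$.

For an $(m,n)$-shuffle $\sigma$ and $0\leq t\leq m+n$, let $\alpha_\sigma(t)$ and
$\beta_\sigma(t)$ be the numbers of letters $\la$ and $\lb$ among the first $t$
letters of $\sigma$. Both functions are weakly increasing surjections. For
$\ba\in\cC^{\otimes(m+1)}$ and $\bb\in\cC^{\otimes(n+1)}$, put
\[
  \ba\diamond_\sigma\bb\ :=\ \alpha_\sigma^*(\ba)\,\beta_\sigma^*(\bb)\ \in\
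  \cC^{\otimes(m+n+1)}\,.
\]

\begin{theorem}\label{thm:product}
If $\cD$ is a shuffle bialgebra and $\cC$ is a connected graded Hopf algebra, then
$\cD\circ\cC$ is a connected graded Hopf algebra with product
\begin{equation}\label{eq:product}
  (x;\ba)*(y;\bb)\ :=\ \sum_\sigma\,(x\bullet_\sigma y\,;\ \ba\diamond_\sigma\bb)\,,
\end{equation}
the sum over all $(|x|,|y|)$-shuffles. This structure is functorial for maps of
shuffle bialgebras in $\cD$ and maps of graded Hopf algebras in $\cC$. In
particular, $\iota_\cC$, $\iota_\cD$, $\pi_\cC$, and $\pi_\cD$ are Hopf algebra
maps.
\end{theorem}

\begin{proof}
The product is visibly graded and functorial. If $\sigma=\lb^n$, then
$\beta_\sigma$ is the identity and $\alpha_\sigma^*(1)=1\otimes\dotsb\otimes1$. By
(S1), the element $(1;1)$ is a left unit, and by symmetry it is a right unit.

The terms of $\bigl((x;\ba)*(y;\bb)\bigr)*(z;\bc)$ are indexed by pairs of shuffles
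$(\sigma,\rho)$. These correspond bijectively to words $\omega$ in $1,2,3$, through
$\sigma=\omega_{1,2}$ and $\rho=\omega_{12,3}$. Let $u_i(t)$ be the number of
letters $i$ among the first $t$ letters of $\omega$. Then
$u_1=\alpha_\sigma\alpha_\rho$, $u_2=\beta_\sigma\alpha_\rho$, and
$u_3=\beta_\rho$, so
\[
  (\ba\diamond_\sigma\bb)\diamond_\rho\bc\ =\ u_1^*(\ba)\,u_2^*(\bb)\,u_3^*(\bc)\,.
\]
The same calculation shows that the right side equals
$\ba\diamond_{\omega_{1,23}}(\bb\diamond_{\omega_{2,3}}\bc)$. Together with (S2),
this proves associativity.

Let $\delta_t\colon\cC^{\otimes(N+1)}\to\cC^{\otimes(t+1)}\otimes
\cC^{\otimes(N-t+1)}$ apply $\Delta$ in slot $t$. This map is multiplicative, and
the $t$-th term of \eqref{eq:coproduct} applies $\Delta_t$ to $d$ and $\delta_t$
to $\bc$. Suppose that $\sigma=\sigma'\sigma''$, where $\sigma'$ is an
$(i,j)$-shuffle, and let $t=i+j$. Then
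\[
  \delta_t\,\alpha_\sigma^*=(\alpha_{\sigma'}^*\otimes\alpha_{\sigma''}^*)\,\delta_i
  \qquad\text{and}\qquad
  \delta_t\,\beta_\sigma^*=(\beta_{\sigma'}^*\otimes\beta_{\sigma''}^*)\,\delta_j\,.
\]
Indeed, $\alpha_\sigma(t)=i$, so by coassociativity both sides of the first
identity differ from $\alpha_\sigma^*$ only by splitting slot $i$ into one more
piece. The second identity is the same. Writing $\delta_i\ba=\sum\ba'\otimes\ba''$
and $\delta_j\bb=\sum\bb'\otimes\bb''$, we obtain
\[
  \delta_t(\ba\diamond_\sigma\bb)\ =\
  \sum(\ba'\diamond_{\sigma'}\bb')\otimes(\ba''\diamond_{\sigma''}\bb'')\,.
\]
Combine this with (S3) and sum over all pairs $(\sigma,t)$, which is to sum over
all pairs $(\sigma',\sigma'')$. The result is
$\Delta(e*e')=\Delta(e)*\Delta(e')$. The counit is multiplicative because it
vanishes in positive base degree, and in base degree zero $*$ is the product of
$\cC$. Thus $\cD\circ\cC$ is a connected graded bialgebra.
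\end{proof}

\subsection{The obstruction}

The next argument places a marker from $\cC$ in one slot. Following the marker
through a product produces the elements required by Lemma~\ref{lem:cofree}(b).

\begin{theorem}\label{thm:obstruction}
Let $\cC$ and $\cD$ be connected graded coalgebras with $\cC\neq\K$. If
$\cD\circ\cC$ has a unital multiplication, then $\cD$ is cofree.
\end{theorem}

\begin{proof}
Choose a nonzero homogeneous $z\in\bar\cC$ of least degree. It is primitive.
Choose a linear form $\zeta$ on $\cC$ with $\zeta(z)=1$ and $\zeta(1)=0$. For
$0\leq i\leq n$, define $\pi_n,\pi_{n,i}\colon\cE\to\cD_n$ to be zero outside
$\cE_{(n)}$, with
\[
  \pi_n(d;c_0,\dotsc,c_n)=\prod_{h}\varepsilon(c_h)\cdot d\,,\qquad
  \pi_{n,i}(d;c_0,\dotsc,c_n)=\zeta(c_i)\prod_{h\neq i}\varepsilon(c_h)\cdot d\,.
\]
Formula \eqref{eq:coproduct} and the counit identity give
\begin{equation}\label{eq:marker}
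  \Delta_j\,\pi_{n,k}\ =\ (\pi_j\otimes\pi_{n-j,\,k-j})\,\Delta
  \qquad\text{for }0<j\leq k\leq n\,.
\end{equation}

Let $v\in\cD_k$ be primitive, with $k\geq1$, and let $d\in\cD_m$. Put $n=k+m$.
Since $\iota_\cD(v)$ is primitive and $1$ is a left unit, left multiplication $L$
by $\iota_\cD(v)$ satisfies
\[
  \Delta L\ =\ (L\otimes\id+\id\otimes L)\,\Delta\,.
\]
Since $1$ is a right unit, $L(1)=\iota_\cD(v)$. Both properties survive when we
replace $L$ by its homogeneous component that raises degree by $k$, and we make
this replacement. Set
\[
  y\ :=\ (d;z,1,\dotsc,1)\qquad\text{and}\qquad w\ :=\ \pi_{n,k}(Ly)\ \in\ \cD_n\,.
\]
As $z$ is primitive,
\begin{equation}\label{eq:Delta y}
  \Delta y\ =\ 1\otimes y\ +\ \sum_{(d)}(d';z,1,\dotsc,1)\otimes(d'';1,\dotsc,1)\,.
\end{equation}
For $0<j\leq k$, identity \eqref{eq:marker} gives
\[
  \Delta_jw\ =\ \sum_{(y)}\pi_j(Ly')\otimes\pi_{n-j,k-j}(y'')\ +\
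  \sum_{(y)}\pi_j(y')\otimes\pi_{n-j,k-j}(Ly'')\,.
\]
Each left factor $y'$ in \eqref{eq:Delta y} is either $1$ or has $z$ in slot $0$.
So $\pi_j(y')=0$, and the second sum vanishes. The map $\pi_j$ is zero outside
degree $j$, whereas $Ly'$ has degree $k+|y'|$. So the first sum vanishes when
$j<k$. When $j=k$, only the term $1\otimes y$ contributes, and it gives
$\pi_k(\iota_\cD v)\otimes\pi_{m,0}(y)=v\otimes d$. By Lemma~\ref{lem:cofree}(b),
$\cD$ is cofree.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $\cC$ and $\cD$ be connected graded coalgebras with $\cC\neq\K$.
\begin{enumerate}
\item[(a)] Suppose that $\cC$ is a graded Hopf algebra. Then the coalgebra
  $\cD\circ\cC$ admits a Hopf algebra structure if and only if $\cD$ is cofree.
  The structure may then be chosen graded, with $\cC$ as a Hopf subalgebra.
\item[(b)] In general, $\cD\circ\cC$ has a unital multiplication if and only if
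  $\cC$ has one and $\cD$ is cofree.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Proposition~\ref{prop:shuffle} with Theorems~\ref{thm:product}
and~\ref{thm:obstruction}. For (b), a unital multiplication $\mu$ on $\cD\circ\cC$
gives the unital multiplication $\pi_\cC\,\mu\,(\iota_\cC\otimes\iota_\cC)$ on
$\cC$, and it forces $\cD$ to be cofree. Conversely, the proof of
Theorem~\ref{thm:product} uses associativity and gradedness of the product of
$\cC$ only to obtain the same properties for $*$. So \eqref{eq:product} defines a
unital multiplication whenever $\cC$ has one.
\end{proof}

\begin{remark}
The hypothesis $\cC\neq\K$ is needed, since $\cD\circ\K=\cD$. We do not know
whether a Hopf structure on $\cD\circ\cC$ forces $\cC$ to have an
\emph{associative} unital multiplication. It does when $\iota_\cC(\cC)$ is closed
under the product.
\end{remark}

\subsection{Operads and one-sided products}

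A \emph{graded Hopf operad} \citep{FLS11} is a connected graded coalgebra $\cD$
with a graded coalgebra map $\gamma\colon\cD\circ\cD\to\cD$ that is associative and
has unit $1$. Its product is $x\cdot y=\gamma(y;\Delta^{(n)}x)$ for $y\in\cD_n$.
For $\sigma=\la^{k_0}\lb\la^{k_1}\dotsb\lb\la^{k_n}$, let $\Delta_\sigma$ be the
component of $\Delta^{(n)}$ in $\cD_{k_0}\otimes\dotsb\otimes\cD_{k_n}$. The next
lemma is close to the treatment of grafting bialgebras in \citet{Ron11}.

\begin{lemma}\label{lem:operad}
A graded Hopf operad is a shuffle bialgebra under
$x\bullet_\sigma y:=\gamma(y;\Delta_\sigma x)$, and these operations sum to its
product. In particular, it is cofree.
\end{lemma}

\begin{proof}
Axiom (S1) is the unit law. Let $\sigma=\sigma'\sigma''$, with $\sigma'$ an
$(i,j)$-shuffle. Among the terms of \eqref{eq:coproduct} for $(y;\Delta_\sigma x)$,
those whose left factor has degree $i+j$ cut slot $j$, at the place where $\sigma'$
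ends. Since $\gamma$ is a graded coalgebra map, this gives (S3).

For (S2), write $\omega=\sigma_0\,3\,\sigma_1\,3\dotsb3\,\sigma_r$, and regard each
$\sigma_h$ as a shuffle of the letters $1$ and $2$. Iterating (S3) shows that the
left side of (S2) is
\[
  \sum\gamma\bigl(z;\ x_0\bullet_{\sigma_0}y_0,\dotsc,x_r\bullet_{\sigma_r}y_r\bigr)\,,
\]
where $x$ and $y$ are split into pieces of the degrees prescribed by the
$\sigma_h$. By associativity of $\gamma$ and coassociativity, this is
$\sum\gamma\bigl(\gamma(z;y_0,\dotsc,y_r);\Delta_{\omega_{1,23}}x\bigr)$, which is
the right side of (S2).
\end{proof}

Let $\cD$ be a graded Hopf operad and $\lambda\colon\cC\to\cD$ a graded coalgebra
map. Applying $\lambda$ and then $\gamma$ gives coalgebra maps
$f\colon\cD\circ\cC\to\cD$ and $g\colon\cC\circ\cD\to\cD$. Applying $\gamma$ alone
gives the operad module structures $\mu_l$ on $\cD\circ\cC$ and $\mu_r$ on
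$\cC\circ\cD$. \citet{FLS13} use these to let $\cD$ act by splitting and grafting,
\[
  e\star d=\mu_l\bigl(d;\Delta^{(|d|)}e\bigr)\ \text{ on }\cD\circ\cC\,,\qquad
  d\star e=\mu_r\bigl(e;\Delta^{(|e|)}d\bigr)\ \text{ on }\cC\circ\cD\,.
\]
Their one-sided products are $e\cdot e'=e\star f(e')$ and $e\cdot e'=g(e)\star e'$,
respectively.

\begin{corollary}\label{cor:one-sided}
Let $\cD\neq\K$ be a graded Hopf operad and $\lambda\colon\cC\to\cD$ a graded
coalgebra map.
\begin{enumerate}
\item[(a)] If $\cC$ is a graded Hopf algebra, then $\cD\circ\cC$ is a Hopf algebra
  under $*$, and its one-sided product is $e\cdot e'=e*\iota_\cD f(e')$.
\item[(b)] If $\cC$ is cofree, then $\cC\circ\cD$ is a Hopf algebra under $*$, for
  any shuffle bialgebra structure on $\cC$, and its one-sided product is
  $e\cdot e'=(1;g(e))*e'$.
\item[(c)] If $\cC$ is not cofree, then the one-sided Hopf algebra $\cC\circ\cD$
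  has no unital multiplication.
\end{enumerate}
\end{corollary}

\begin{proof}
The Hopf structures come from Lemma~\ref{lem:operad}, Proposition~\ref{prop:shuffle},
and Theorem~\ref{thm:product}. Part (c) is Theorem~\ref{thm:obstruction}.

For (a), let $e=(x;\ba)$ and $d\in\cD_n$. The terms of $\Delta^{(n)}e$ whose base
degrees are $k_0,\dotsc,k_n$ split $x$ by $\Delta_\sigma$, where
$\sigma=\la^{k_0}\lb\dotsb\lb\la^{k_n}$. Read in order, their slots form
$\alpha_\sigma^*(\ba)$. Hence
$e\star d=\sum_\sigma(x\bullet_\sigma d;\alpha_\sigma^*\ba)=e*\iota_\cD(d)$.

For (b), let $e=(c;d_0,\dotsc,d_n)$ and $\Delta^{(n)}d=\sum b_0\otimes\dotsb\otimes
b_n$. The map $\mu_r$ grafts $|d_i|+1$ consecutive pieces of $d$ onto $d_i$. By
coassociativity, $d\star e=\sum(c;b_0\cdot d_0,\dotsc,b_n\cdot d_n)=(1;d)*e$.
\end{proof}

%-------------------------------------------------------------------
\section{Three Families of Examples}\label{sec:examples}

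\subsection{Painted trees}

By Example~\ref{ex:trees} and the functoriality in Theorem~\ref{thm:product}, the
nine compositions $\cD\circ\cC$ with $\cC,\cD\in\{\SSym,\YSym,\CSym\}$ are Hopf
algebras, and the surjections induced by $\SSym\to\YSym\to\CSym$ are Hopf algebra
maps. They are all quotients of $\SSym\circ\SSym$, the composition that
\citet{FLS13} left without a product. We describe that one.

A basis element $F_u$ is indexed by a word $u$ in painted letters, written with a
bar, and unpainted letters. The painted letters form a permutation, and so does
each maximal run of unpainted letters. A term of \eqref{eq:product} chooses a
shuffle of the painted letters, a distribution of the unpainted letters among the
slots, and a shuffle within each slot. Together these choices are a shuffle of the
two whole words. So $F_u*F_v$ is computed by raising the letters of $v$ above those
of $u$, shuffling in all ways, and standardizing the painted subword and each
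unpainted run. For example,
\[
  F_{\bar11}*F_{1\bar1}\ =\ F_{\bar112\bar2}+F_{\bar121\bar2}+F_{\bar11\bar21}
  +F_{1\bar11\bar2}+F_{1\bar1\bar21}+F_{1\bar2\bar11}\,.
\]

Replacing each permutation by its binary tree gives a Hopf algebra
$\YSym\circ\YSym$ on the vertices of the multiplihedra. In it, the product of trees
with $m$ and $n$ nodes is a sum of $\binom{m+n}{m}$ trees, counted with
multiplicity. By Corollary~\ref{cor:one-sided}(a), the one-sided product of painted
trees $p$ and $q$ is $F_p*F_{q^+}$, where $q^+$ is $q$ painted completely. The
quotient $\YSym\circ\CSym$ is a Hopf algebra on the vertices of the composihedra,
and $\CSym\circ\CSym$ is the shuffle algebra on two letters.

\subsection{Symmetric functions}

The Hopf algebra $\Sym$ of symmetric functions is self-dual, and it is a
polynomial algebra with one generator in each positive degree. By the Koszul
resolution, $\dim H^p(\Sym)_n$ is the number of partitions of $n$ into $p$ distinct
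parts. In particular, $\Sym$ is not cofree. Sending each complete symmetric
function to the divided power of the same degree gives a Hopf algebra map from
$\Sym$ to the graded Hopf operad $\CSym$. Thus $\CSym\circ\Sym$ and
$\Sym\circ\CSym$ are both one-sided Hopf algebras.

They behave quite differently. The first is a Hopf algebra that is not cofree, and
$H^p(\CSym\circ\Sym)\cong H^p(\Sym)$ for all $p\geq2$. The second has no unital
multiplication at all. By \eqref{eq:poincare}, the minimal relations of its dual
are counted by
\[
  \sum_{0<i<j}\frac{t^{i+j}}{(1-t)^{i+j-1}}\ =\ t^3+3t^4+8t^5+\dotsb\,.
\]

\subsection{Faces of painted tree polytopes}

\citet{BFRS19} allow nodes of any arity, and they allow the paint to stop at a
node, which is then \emph{half-painted}. The painted base is a corolla, a plane
tree, or a weakly ordered tree. Let $\cD$ be $\CSym$, $\TSym$, or $\WSym$
accordingly. Above the base stands one of four kinds of forest. The coproduct
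splits a tree from a leaf to the root.

To describe these twelve coalgebras, mark each gap between leaves as painted,
half-painted, or unpainted, according to the node below it. Every word in these
three marks occurs. The painted gaps carry the base tree and cut the other gaps
into \emph{segments}. The half-painted gaps of a segment belong to a single node
and carry no further data. The data on the unpainted gaps depend on the kind of
forest, as in the table below. Splitting at a leaf restricts all of these data to
the gaps on either side.

We need one more construction, a form of the Cauchy product of species. For
shuffle bialgebras $\cD$ and $\cB$, let $\cD\boxtimes\cB$ be the direct sum of one
copy of $\cD_m\otimes\cB_n$ for each coloring of $m+n$ ordered positions in which
$m$ have the first color and $n$ the second. The map $\Delta_t$ cuts the coloring
after $t$ positions and cuts the two tensor factors in the corresponding degrees.
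The operation $\bullet_\sigma$ interleaves two colorings along $\sigma$. It
multiplies the factors from $\cD$ along the subword of $\sigma$ of the first color,
and those from $\cB$ along the subword of the second color. On restricting to each
color, coassociativity and (S1)--(S3) reduce to the same statements for $\cD$ and
$\cB$. So $\cD\boxtimes\cB$ is a shuffle bialgebra.

The description by gaps now identifies the twelve coalgebras. In each row, the
first factor $\CSym$ inside the parentheses records the half-painted gaps.
\begin{center}
\begin{tabular}{lll}
forest & data on the unpainted gaps & coalgebra\\ \hline
corollas & none & $\cD\circ(\CSym\circ\CSym)$\\
plane trees & a plane tree on each maximal run & $\cD\circ(\CSym\circ\TSym)$\\
weakly ordered trees & a weak order in each segment & $\cD\circ(\CSym\boxtimes\WSym)$\\
weakly ordered forest & one weak order on all & $\cD\boxtimes(\CSym\boxtimes\WSym)$
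\end{tabular}
\end{center}

\begin{theorem}\label{thm:faces}
Each of these twelve coalgebras is cofree, and is a connected graded Hopf algebra
whose product has nonnegative integer structure constants in the basis of painted
trees.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:product} and the construction of $\boxtimes$, each coalgebra in
parentheses is a Hopf algebra, and the last two are shuffle bialgebras. A second
application gives the Hopf structure in every row. The formulas involve only sums
of products and coproducts of basis elements, so the structure constants are
nonnegative integers. Cofreeness follows from Proposition~\ref{prop:shuffle} and
Corollary~\ref{cor:cofree}(c).
\end{proof}

The faces of the multiplihedra form the second row with $\cD=\TSym$. The three
cases marked as conjectural in Table~1 of \citet{BFRS19} are the third row with
$\cD=\WSym$ and the fourth row with $\cD=\TSym$ or $\WSym$.

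\begin{corollary}
The three coalgebras of painted trees conjectured by \citet{BFRS19} to carry Hopf
structures do so, with two-sided units.
\end{corollary}

%-------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem[Aguiar and Mahajan(2014)]{AM14}
M.~Aguiar and S.~Mahajan.
On the Hadamard product of Hopf monoids.
\emph{Canad. J. Math.}, 66(3):481--504, 2014.

\bibitem[Berry et~al.(2019)Berry, Forcey, Ronco, and Showers]{BFRS19}
L.~Berry, S.~Forcey, M.~Ronco, and P.~Showers.
Species substitution, graph suspension, and graded Hopf algebras of painted tree
polytopes.
\emph{Algebr. Geom. Topol.}, 19(2):1019--1078, 2019. arXiv:1608.08546.

\bibitem[Chapoton(2000)]{Cha00}
F.~Chapoton.
Alg\`ebres de Hopf des permutah\`edres, associah\`edres et hypercubes.
\emph{Adv. Math.}, 150(2):264--275, 2000.

\bibitem[Eilenberg and Moore(1966)]{EM66}
S.~Eilenberg and J.~C. Moore.
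Homology and fibrations I. Coalgebras, cotensor product and its derived functors.
\emph{Comment. Math. Helv.}, 40:199--236, 1966.

\bibitem[Forcey et~al.(2011)Forcey, Lauve, and Sottile]{FLS11}
S.~Forcey, A.~Lauve, and F.~Sottile.
Cofree compositions of coalgebras (extended abstract).
\emph{DMTCS Proc.}, AO:363--374, 2011. arXiv:1011.4305.

\bibitem[Forcey et~al.(2013)Forcey, Lauve, and Sottile]{FLS13}
S.~Forcey, A.~Lauve, and F.~Sottile.
Cofree compositions of coalgebras.
\emph{Ann. Comb.}, 17(1):105--130, 2013.

\bibitem[Loday and Ronco(1998)]{LR98}
J.-L. Loday and M.~Ronco.
Hopf algebra of the planar binary trees.
\emph{Adv. Math.}, 139(2):293--309, 1998.

\bibitem[Loday and Ronco(2006)]{LR06}
J.-L. Loday and M.~Ronco.
On the structure of cofree Hopf algebras.
\emph{J. Reine Angew. Math.}, 592:123--155, 2006.

\bibitem[Malvenuto and Reutenauer(1995)]{MR95}
C.~Malvenuto and C.~Reutenauer.
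Duality between quasi-symmetric functions and the Solomon descent algebra.
\emph{J. Algebra}, 177(3):967--982, 1995.

\bibitem[Ronco(2011)]{Ron11}
M.~Ronco.
Shuffle bialgebras.
\emph{Ann. Inst. Fourier}, 61(3):799--850, 2011. arXiv:math/0703437.

\bibitem[Takeuchi(1971)]{Tak71}
M.~Takeuchi.
Free Hopf algebras generated by coalgebras.
\emph{J. Math. Soc. Japan}, 23:561--582, 1971.

\bibitem[Yu and Zhou(2026)]{YZ26}
B.-F. Yu and G.-S. Zhou.
A generalization of the Shirshov--Witt theorem.
Preprint, arXiv:2612.08758, 2026.

\end{thebibliography}
\end{document}
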